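\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{The no-harm principle and Pareto optimality:\\ the exact scope of the efficiency theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hargreaves Heap and Ismail (2021) state that the no-harm equilibrium outcome of every finite game with strict preferences is Pareto optimal. Their model caps the number of times a player may repeat a choice. We let the cap apply to any set of players and show that efficiency is guaranteed if and only if at most two capped players have more than one action. Under this condition it extends to infinite horizons, to every fair order of play and, with a tie-breaking rule, to indifferences. Otherwise it fails, whatever the size of the cap and of the action sets. In particular, the original statement is false for every $n\geq 3$. If the cap is removed, or is counted separately for each reference point, then pure equilibria exist and both welfare theorems hold for any number of players.
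\end{abstract}

\section{Introduction}

\begin{quote}
``The only freedom which deserves the name, is that of pursuing our own good in our own way, so long as we do not attempt to deprive others of theirs, or impede their efforts to obtain it.'' \citep[ch.~1]{mill}
\end{quote}

Mill attaches two conditions to freedom here. We must not take away what others have, and we must not block their way to what they might get. \citet{hhi}, henceforth HHI, bring the first condition into game theory. Their players take turns to change their actions in a normal form game. A no-harm principle (NHP) forbids a player to endorse an outcome that leaves someone else below the current reference point. HHI call the subgame perfect equilibria of the constrained game no-harm equilibria (NHE). Their main result, Theorem~3, has two halves, modelled on the welfare theorems: each Pareto optimum is the NHE outcome from a suitable reference point, and all NHE outcomes are Pareto optimal. They assume strict preferences and near-equal numbers of turns, and they keep the game finite by allowing each choice at each profile at most $k$ times. They leave the extension to infinite horizons open.

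We find that the efficiency half depends on Mill's second condition. Under a cap, a move that harms nobody can use up a route that everybody will later need. Rational players may close every such route and then settle for an outcome that all of them would like to leave.

We determine exactly when this can happen. Let the cap apply to an arbitrary set of players. Our main result is that, for given action sets and a given $k$, efficiency is guaranteed \emph{if and only if at most two capped players have more than one action}. When the condition holds, the game may be infinite, the order of play need only give everyone recurring turns, and indifferences are allowed provided that ties are not broken in favour of a Pareto dominated continuation. We prove that pure equilibria of this kind always exist. The case in which nobody is capped answers HHI's question about infinite horizons.

When everybody is capped, the result corrects HHI's theorem: it is true for two players and false for every larger number. A single $2\times2\times2$ game refutes it for all $k$. That example uses an order of play that responds to the players' choices, as HHI permit. We show that three players with a choice of action also suffice for inefficiency under a fixed rotation, if there are bystanders whom their actions affect. Finally, counting repetitions separately for each reference point keeps the game finite and makes HHI's statement true for every $n$.

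The next section explains the ideas informally. Section~\ref{sec:model} sets out the model and section~\ref{sec:results} gives the theorems. Section~\ref{sec:illustrations} contains two illustrations, section~\ref{sec:discussion} discusses the literature, and section~\ref{sec:conclusion} concludes. The longer proofs are in the Appendix.

\section{An informal sketch of the difficulty and our approach}

On her turn a player may `move' by changing her action, `pass', or `stay'. Staying makes the current profile the reference point, and only staying is subject to the NHP. A player who always passes cannot be pushed below the reference point. Once a profile $b$ has become the reference point, therefore, the players have a common interest in improving on it. If a better profile $a$ can still be reached, the outcome will not be $b$.

The difficulty is to show that $a$ can still be reached. It is tempting to argue that equilibrium play never uses a route from $b$ to $a$, because a player standing on that route would head for $a$. But at that earlier time the reference point is lower than $b$. The next player may turn aside to a third outcome, which she likes more than $a$ and which the first player likes less than $b$. The NHP offers no protection against this.

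Two parts of the route are nevertheless safe. Equilibrium play never visits $a$, since the player active there could stay. So no move \emph{into} $a$ has been used. And when play first visits $b$, no move \emph{out of} $b$ has been used. With two capped players, one of them can make the first move of the route and the other the last. This gives the positive result.

A third capped player has to move in the middle of the route, and all such moves can be exhausted. In a $2\times2\times2$ game with $a$ and $b$ at opposite corners, the other six profiles form a hexagon. We choose preferences and an order of play under which a player who stops travelling along the hexagon hands a rival one of the rival's favourite outcomes. The players keep going until no hexagon move is left, and then they settle at $b$.

\section{The no-harm principle with and without a cap}
\label{sec:model}

\subsection{The setup}

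Let $G=(A_i,u_i)_{i\in N}$ be a finite normal form game, with $N=\{1,\dots,n\}$ and $A=\prod_i A_i$. Preferences are \emph{strict} if each $u_i$ is one-to-one on $A$. For vectors, $w\geq w'$ is meant coordinatewise, and $w>w'$ means $w\geq w'$ and $w\neq w'$. A profile $a$ \emph{Pareto dominates} $b$ if $u(a)>u(b)$, and an undominated profile is \emph{Pareto optimal}.

Fix an initial reference point $a_0\in A$, an integer $k\geq1$, and a set $K\subseteq N$ of \emph{capped} players. We define a game $\Gamma$ of perfect information. Each node $x$ has a \emph{state} $S(x)\in A$ and a \emph{reference point} $r(x)\in A$. Both equal $a_0$ at the root $x_0$. A \emph{play from $x$} is a maximal path starting at $x$.

\subsubsection{Player function}

The player function $I$ names the active player at each non-terminal node and may depend on the whole history. It is \emph{fair} if every player is active infinitely often along every infinite play. It is \emph{balanced} if the numbers of turns taken by any two players never differ by more than one. Equivalently, play proceeds in \emph{rounds} of $n$ turns, one for each player. It is a \emph{fixed rotation} if the order is the same in all rounds, whatever the history. Balanced player functions are fair.

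\subsubsection{Choices and the no-harm principle}

At a node $x$ with state $s$, the active player $i$ has three kinds of choice. She may \emph{pass}, which changes neither the state nor the reference point. She may \emph{move} to a state $(s_i',s_{-i})$ with $s_i'\neq s_i$, which leaves the reference point unchanged. Or she may \emph{stay}, which leaves the state unchanged and makes $s$ the reference point.

\begin{definition}[No-harm principle]
A stay at $x$ \emph{harms} player $j$ if $u_j(S(x))<u_j(r(x))$. The active player may stay only if this harms no other player.
\end{definition}

A move is identified by its origin and destination, and a stay by its state and player. Along any play, a capped player may make each move and each stay at most $k$ times; after that the choice is \emph{exhausted}. Passing is always available.

\subsubsection{Terminal nodes and pay-offs}

The game ends when a player stays and the most recent earlier stay was made at the same state by a different player. It also ends after $n$ consecutive passes by $n$ different players.

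A play $\pi$ that ends at $z$ has pay-off vector $U(\pi)=u(r(z))$ and \emph{outcome} $r(z)$. For an infinite play $\pi=(y_0,y_1,\dots)$ we put
\[
U_i(\pi)=\liminf_{t\to\infty}u_i(r(y_t)),
\]
and we call a profile an outcome if it is the reference point infinitely often. Thus a player receives the highest level of utility that the reference points eventually secure for her.

\subsection{The no-harm equilibrium}

\begin{definition}[No-harm equilibrium]
An \emph{NHE} is a pure subgame perfect equilibrium of $\Gamma$. Given an NHE, let $v(x)$ be the pay-off vector of the equilibrium play from $x$. The NHE is \emph{benevolent} if no node $x$ has an immediate successor $y$ with $v(y)>v(x)$.
\end{definition}

Benevolence only restricts tie-breaking. It rules out a choice when another would serve the active player equally well, help someone, and hurt nobody. HHI's model is the case in which $K=N$, $I$ is balanced and preferences are strict. The game is then finite, and backward induction gives a unique NHE outcome (their Theorems~1 and~2).

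\section{Existence, efficiency, and the limits of efficiency}
\label{sec:results}

Backward induction is not available when $\Gamma$ is infinite, so we begin with existence.

\begin{theorem}[Existence]\label{thm:existence}
For every $G$, $a_0$, $k$, $K$ and $I$, there is a benevolent NHE.
\end{theorem}

The proof is in the Appendix. It starts from the pay-offs that the reference points guarantee and raises these guarantees as far as is consistently possible. A player who deviates is then held to her guarantee.

Two lemmas underlie the other results. Both develop arguments that HHI use in the finite model.

\begin{lemma}\label{lem:security}
In every NHE, $v(x)\geq u(r(x))$ at every node $x$. Every outcome $b$ of the equilibrium play from $x$ satisfies $u(b)=v(x)$.
\end{lemma}

\begin{proof}
If player $i$ always passes, the NHP prevents $u_i(r(\cdot))$ from falling. This proves the first claim. The second is immediate for a finite play. On an infinite equilibrium play, $v$ is constant, so the first claim gives $v(x)\geq u(b)$. The definition of the pay-off as a lower limit gives $v(x)\leq u(b)$.
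\end{proof}

With strict preferences, the equilibrium play from $x$ therefore has a single outcome, which we call \emph{the outcome at $x$}. It is the active player's favourite among the outcomes at the immediate successors of $x$. In particular, \emph{with strict preferences every NHE is benevolent}.

\begin{lemma}\label{lem:route}
Let $I$ be fair and fix a benevolent NHE. Let $y$ be a non-terminal node reached by a stay at $b$, and let $u(a)>u(b)$. Suppose that at $y$ no stay at $a$ is exhausted, and that some sequence of distinct unexhausted moves leads from $b$ to $a$. Then $v(y)>u(b)$.
\end{lemma}

\begin{proof}
Construct a path from $y$ by carrying out the moves in order. Everyone else passes until the player who is to make the next move becomes active. The game cannot end in the meantime, because that player has not passed since the last move or stay. By fairness her turn comes. On arrival at $a$, let the active player stay, which harms nobody.

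Call this path $y=y_0,\dots,y_m$. By Lemma~\ref{lem:security}, $v(y_m)\geq u(a)>u(b)$, and $v(y_t)\geq u(b)$ for $t<m$. If $v(y_{t+1})>u(b)$, then benevolence rules out $v(y_t)=u(b)$. By induction, $v(y_0)>u(b)$.
\end{proof}

The next theorem holds for any number of players and any set $K$.

\begin{theorem}[Efficiency]\label{thm:efficiency}
Let $I$ be fair.
\begin{enumerate}
\item[(a)] If $a_0$ is Pareto optimal, then every NHE has pay-off $u(a_0)$, and some benevolent NHE has outcome $a_0$.
\item[(b)] If $a_0$ is not Pareto optimal, then every outcome of a benevolent NHE Pareto dominates $a_0$.
\item[(c)] If $a$ Pareto dominates an outcome $b$ of a benevolent NHE, then $a_i\neq b_i$ for at least three capped players $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:security}, every NHE has $v(x)=u(a_0)$ whenever $r(x)=a_0$. Take a benevolent NHE and change it to prescribe passing at all nodes reached from the root by passes alone. The outcome is now $a_0$, and $v$ is unchanged. If player $i$ leaves the all-pass play for a node $y$, she faces the old equilibrium and gets at most $v_i(y)\leq u_i(a_0)$. So the new profile is a benevolent NHE.

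(b) Let $y$ be reached by a stay at the root. Lemma~\ref{lem:route} gives $v(y)>u(a_0)$. Since $v(x_0)\geq u(a_0)$, benevolence gives $v(x_0)>u(a_0)$.

(c) At every node $x$ of the equilibrium play, $u(r(x))\leq v(x)=u(b)<u(a)$. Hence a stay at $a$ or at $b$ at such a node harms nobody.

The equilibrium play never has state $a$. Otherwise the player active at the first such node could stay, reaching a node $y$ with $v(y)\geq u(a)>u(b)$. This would contradict benevolence.

Let $x$ be the first node of the equilibrium play with state $b$, and let $y$ be reached from $x$ by a stay. Nobody has stayed at $b$ before, so this stay is available and $y$ is not terminal. Suppose that $a$ and $b$ differ for at most two capped players. Go from $b$ to $a$ by changing the differing coordinates one at a time, with capped players changing only first or last. The first move is unused at $y$ because it starts at $b$. The last is unused because it ends at $a$. The other moves belong to uncapped players, and nobody has stayed at $a$. By Lemma~\ref{lem:route}, $v(y)>u(b)=v(x)$, which contradicts benevolence.
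\end{proof}

In particular, when there is no cap ($K=\emptyset$), the outcomes of benevolent NHE, as $a_0$ varies, are exactly the Pareto optimal profiles. Our main result says that part (c) identifies every case in which efficiency is guaranteed.

\begin{theorem}[Characterization]\label{thm:main}
Fix $N$, the action sets $(A_i)_{i\in N}$, the set $K$ and the cap $k$. The following are equivalent.
\begin{enumerate}
\item[(i)] At most two players in $K$ have more than one action.
\item[(ii)] For all preferences, every $a_0$ and every fair $I$, every outcome of every benevolent NHE is Pareto optimal.
\item[(iii)] For all strict preferences, every $a_0$ and every balanced $I$, some NHE has a Pareto optimal outcome.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:efficiency}(c) shows that (i) implies (ii), and Theorem~\ref{thm:existence} shows that (ii) implies (iii). The proof that (iii) implies (i) is in the Appendix. In outline, we single out an action $0$ for each of three capped players. Using Euler circuits, we write a script that exhausts every move from a state where two of them play $0$ to a state where only one does. The script ends on the wrong side of this barrier. Whoever departs from it gets something worse than the dominated outcome to which it leads.

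\subsection{Discussion of the assumptions}

\subsubsection{The order of play}

The player function in that construction reacts to deviations. One might hope that a fixed rotation would allow more than two capped players with a choice of action. It does not.

\begin{theorem}[Fixed rotation]\label{thm:rotation}
Let $k\geq1$, $n\geq26$ and $K=N$. There are an $n$-person game with strict preferences in which only three players have more than one action, an initial reference point, and a fixed rotation, such that the unique NHE outcome is Pareto dominated.
\end{theorem}

The proof is in the Appendix. Players with a single action can still stay, and their threats to do so confine the other three to narrow corridors. The reference point records how many times the corridors have been crossed. The threats lapse only when the crossings have used up every route to the dominating profile.

\subsubsection{The counting of repetitions}

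Efficiency can be restored without giving up finiteness. Say that the cap is \emph{renewed} if a capped player may make each move and each stay up to $k$ times \emph{under each reference point}. If $K=N$ and $I$ is balanced, the game is still finite. Indeed, the number of moves and stays is bounded, and a round without either ends the game.

\begin{theorem}[Renewal]\label{thm:renewal}
Let the cap be renewed and let $I$ be fair. For every $G$, $a_0$, $k$ and $K$, a benevolent NHE exists, and every outcome of every benevolent NHE is Pareto optimal. Every Pareto optimal $a_0$ is the outcome of a benevolent NHE from $a_0$.
\end{theorem}

\begin{proof}
The proofs of Theorem~\ref{thm:existence}, Lemma~\ref{lem:security} and Theorem~\ref{thm:efficiency}(a) do not depend on how repetitions are counted. Lemma~\ref{lem:route} also holds, because all choices on its path are made under the reference point $b$.

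Suppose that $a$ dominates an outcome $b$, and define $x$ and $y$ as in the proof of Theorem~\ref{thm:efficiency}(c). No node before $x$ has reference point $b$. So no move, and no stay at $a$, is exhausted at $y$. Lemma~\ref{lem:route} gives $v(y)>u(b)=v(x)$, which contradicts benevolence.
\end{proof}

\section{Illustrations}
\label{sec:illustrations}

\subsection{A three-person game with an inefficient outcome}

The smallest case of the construction behind Theorem~\ref{thm:main} is the following. Player~1 chooses the row, player~2 the column and player~3 the matrix. All three are capped.
\[
\begin{array}{|c|c|c|}
\hline
s_3=0 & 0 & 1\\ \hline
0 & 6,5,5 & 3,8,4\\ \hline
1 & 1,1,1 & 4,3,7\\ \hline
\end{array}
\qquad
\begin{array}{|c|c|c|}
\hline
s_3=1 & 0 & 1\\ \hline
0 & 5,4,8 & 8,2,2\\ \hline
1 & 2,7,3 & 7,6,6\\ \hline
\end{array}
\]
Let $a_0=100$ and $k=1$. With the player function defined in the Appendix, an equilibrium play begins with six rounds. In each of them the first two players move and the third passes.
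\begin{center}
\begin{tabular}{ccc@{\qquad}ccc}
Round & Order & States & Round & Order & States\\ \hline
1 & $2,1,3$ & $100\to110\to010$ & 4 & $2,3,1$ & $001\to011\to010$\\
2 & $1,2,3$ & $010\to110\to100$ & 5 & $3,2,1$ & $010\to011\to001$\\
3 & $3,1,2$ & $100\to101\to001$ & 6 & $1,3,2$ & $001\to101\to100$
\end{tabular}
\end{center}
All twelve hexagon moves are now exhausted. Players 2 and 3 pass, and player~1 moves to $000$ and stays there. The pay-offs are $(6,5,5)$, although $111$ gives $(7,6,6)$. The same pay-offs work for every $k$, with each hexagon move made $k$ times.

To see why nobody heads for $111$, consider player~1 at $110$ in the first round. She could pass and let player~3 move to $111$. But player~3 can secure $7$ by staying at $110$, which harms nobody relative to $100$. The outcome would be $110$ or $001$, and player~1 would get at most $5$ instead of $6$.

\subsection{A Prisoners' Dilemma with ties}

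Benevolence cannot be dropped from Theorem~\ref{thm:main}(ii), even with two players and even if only weak Pareto optimality is required. Consider the following game, with alternating turns and $a_0=DD$.
\[
\begin{array}{|c|c|c|}
\hline
 & C & D\\ \hline
C & 1,1 & 0,2\\ \hline
D & 2,0 & 0,0\\ \hline
\end{array}
\]
After the first move, the other player may stay and secure $2$. So the player who moved gets $0$ in every equilibrium continuation. It is therefore an NHE to pass as long as nobody has moved, and to follow any fixed NHE afterwards. Its outcome $DD$ is strictly worse than $CC$ for both players. The remark in section~4.1.5 of HHI, that indifferences cannot produce a strictly dominated outcome, thus needs a tie-breaking condition.

\section{Discussion}
\label{sec:discussion}

\subsection{The original efficiency theorem}

The model, the solution concept and the question are due to HHI, as is Theorem~\ref{thm:efficiency}(a) in the finite model with strict preferences. Their existence and uniqueness theorems are unaffected by our results. The gap is in Step~2 of the second part of their proof of Theorem~3, which argues that the equilibrium path does not meet the direct route from a dominated outcome to a dominating one. In our three-person illustration it meets every such route.

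\subsection{Theory of Moves}

Sequential deviations from a status quo come from \citet{brams}. In that framework, without the NHP, \citet{bramsismail} show that every normal form game has a Pareto optimal non-myopic equilibrium. The results here concern the outcome from every starting point.

\subsection{Renegotiation and efficiency}

The link between efficiency and the freedom to renegotiate is familiar from coalitional bargaining. \citet{okada} obtains efficiency through successive renegotiation, and \citet{gomesjehiel} study when inefficiency persists. With binding agreements and externalities, \citet{hyndmanray} obtain an efficiency result for three players and an inefficient example with four. Our threshold has a different source, namely that a route has only two ends.

\subsection{Infinite games of perfect information}

Infinite games of perfect information need not have pure subgame perfect equilibria \citep{solanvieille}. \citet{flesch} prove existence when pay-offs are lower semicontinuous and have finite range. Our pay-offs need not be lower semicontinuous, because a player may lower her own reference pay-off arbitrarily late. The proof of Theorem~\ref{thm:existence} adapts their method of raising lower bounds and following monotone plays. The NHP takes the place of semicontinuity.

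\section{Conclusion}
\label{sec:conclusion}

The NHP and farsighted rationality yield Pareto optimality as long as the players cannot lose the means of reaching a better outcome. Under a cap on repetitions, efficiency is guaranteed exactly when at most two capped players have a choice of action. With no cap, or with a renewed cap, both welfare theorems hold for any number of players.

One case is not settled here. If the order of play is restricted to a fixed rotation, HHI's statement holds for $n\leq2$ and fails for $n\geq26$. We have not tried to minimize the number of bystanders, and we do not know whether it can fail under a fixed rotation with exactly three players.

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:existence}}

All pay-off vectors lie in the finite set $V=\prod_i u_i(A)$. Put $\phi_i(w)=w_i+\varepsilon\sum_j w_j$, where $\varepsilon>0$ is so small that $w_i>w_i'$ implies $\phi_i(w)>\phi_i(w')$ for all $i$ and all $w,w'\in V$. Note that $w>w'$ implies $\phi_i(w)>\phi_i(w')$ for every $i$. A subgame perfect equilibrium for the pay-offs $F(\pi)=\phi(U(\pi))$ is therefore a benevolent NHE. We construct one. Write $f(x)=\phi(u(r(x)))$, and note that adding or removing an initial segment of a play does not change its pay-off.

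Let $\mu$ assign to each node a vector in the finite set $\prod_i\phi_i(V)$. A play $\pi$ from $x$ is \emph{$\mu$-acceptable} if $F_{I(y)}(\pi)\geq\mu_{I(y)}(y)$ at each non-terminal node $y$ of $\pi$. Call $\mu$ a \emph{floor} if, for every node $x$:
\begin{enumerate}
\item[(F1)] $\mu(x)\geq f(x)$;
\item[(F2)] some play $\pi$ from $x$ has $F(\pi)\geq\mu(x)$, and $\mu(y)\geq\mu(x)$ at all its nodes $y$;
\item[(F3)] every $\mu$-acceptable play $\pi$ from $x$ has $F(\pi)\geq\mu(x)$.
\end{enumerate}

\step{Step 1: There is a maximal floor.}
First, $f$ is a floor. The all-pass play gives (F2). For (F3), let $\pi$ be $f$-acceptable from $x$ and fix a player $j$. By the NHP, $u_j(r(\cdot))$ does not fall before $j$'s first turn on $\pi$. If she has no turn, then $U_j(\pi)\geq u_j(r(x))$. If her first turn is at $y$, then $F_j(\pi)\geq f_j(y)$, so $U_j(\pi)\geq u_j(r(y))\geq u_j(r(x))$. Hence $U(\pi)\geq u(r(x))$ and $F(\pi)\geq f(x)$.

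Next, consider the pointwise supremum of a non-empty chain of floors. At each node $x$ it equals some member of the chain, because there are finitely many possible values. It inherits (F1)--(F3) at $x$ from that member. By Zorn's lemma there is a maximal floor $\mu$. From now on `acceptable' means $\mu$-acceptable.

\step{Step 2: From each $x$ there is a play $\pi_x$ along which $\mu$ is non-decreasing, with $F(\pi_x)\geq\mu(y)$ at all its nodes $y$.}
Consider the nodes reached from $x$ by paths along which $\mu$ is non-decreasing. Choose one, $z$, whose value $\mu(z)$ is maximal among them. Go to $z$ and continue with the play given by (F2) at $z$. On this continuation $\mu$ is constant, since the first node with a different value would contradict the choice of $z$. The resulting play has the required properties. In particular, it is acceptable.

\step{Step 3: For each $x$ and $j$, some acceptable play from $x$ has $F_j=\mu_j(x)$.}
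Let $\mu_j'(x)$ be the minimum of $F_j$ over acceptable plays from $x$. By (F3), $\mu'\geq\mu$. So $\mu'$ satisfies (F1), and it satisfies (F3) because $\mu'$-acceptable plays are acceptable.

For (F2) use $\pi_x$. It is acceptable, so $F(\pi_x)\geq\mu'(x)$. Let $y$ lie on $\pi_x$ and let $\pi$ be acceptable from $y$. Then $F(\pi)\geq\mu(y)\geq\mu(z)$ for all $z$ between $x$ and $y$. Thus $\pi$ extends backwards to an acceptable play from $x$, and $\mu'(y)\geq\mu'(x)$. Hence $\mu'$ is a floor, and $\mu'=\mu$ by maximality.

\step{Step 4: If $i=I(x)$ and $y$ is an immediate successor of $x$, then $\mu_i(y)\leq\mu_i(x)$.}
Suppose not. By (F3), every acceptable play from $y$ extends to an acceptable play from $x$. Step~3 then gives $\mu(y)\geq\mu(x)$. Raise the single number $\mu_i(x)$ to $\mu_i(y)$. Property (F2) holds at $x$ by going to $y$ and using (F2) there. Property (F3) holds at $x$ in coordinate $i$ by the definition of acceptability. All other instances of (F1)--(F3) are inherited from $\mu$. This contradicts maximality.

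\step{Step 5: The equilibrium.}
The players start by following an acceptable play from the root. Whenever a player $i$ leaves the current play for a node $y$, they switch to an acceptable play from $y$ with $F_i=\mu_i(y)$. This defines a strategy profile. Let $w(x)$ be the value of $F$ on the current play at $x$. Tails of acceptable plays are acceptable, so $w\geq\mu\geq f$.

Suppose that player $i$ alone deviates from $x$ onwards, perhaps infinitely often, and let $\pi$ be the resulting play. At a deviation from $z$ to $y$, Step~4 gives $w_i(y)=\mu_i(y)\leq\mu_i(z)\leq w_i(z)$. At other steps $w$ does not change. Hence $f_i(y)\leq w_i(y)\leq w_i(x)$ at every node $y$ of $\pi$. At the terminal node of $\pi$, or at all sufficiently late nodes if $\pi$ is infinite, we have $U(\pi)\leq u(r(y))$. At such a node $F_i(\pi)\leq f_i(y)\leq w_i(x)$, so the deviation is not profitable.\qed

\subsection*{Proof of Theorem~\ref{thm:main}}

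It remains to show that (iii) fails when (i) does. Suppose that players $1,2,3$ are capped and have at least two actions each. Call players $4,\dots,n$, if there are any, \emph{outsiders}. Throughout, $\{i,j,l\}=\{1,2,3\}$.

\step{Step 1: Preferences.}
Give the name $0$ to one action of each of players $1,2,3$. Classify states by which of these three players use a non-zero action. This gives classes $B$ (none of them), $C_i$, $C_{ij}$ and $C_{123}$. Choose $a_0\in C_1$ and put
\[
L_1=C_{23},\qquad L_2=C_2\cup C_{13},\qquad L_3=C_3\cup C_{12}.
\]
Take any strict preferences that rank these sets as follows:
\[
\begin{array}{ll}
\text{player 1:} & L_1\succ C_{123}\succ B\succ L_3\succ L_2\succ a_0\succ C_1\setminus\{a_0\},\\
\text{player 2:} & L_2\succ C_{123}\succ B\succ L_1\cup L_3\succ a_0\succ C_1\setminus\{a_0\},\\
\text{player 3:} & L_3\succ C_{123}\succ B\succ L_1\cup L_2\succ a_0\succ C_1\setminus\{a_0\},\\
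\text{outsiders:} & C_{123}\succ B\succ L_1\cup L_2\cup L_3\succ a_0\succ C_1\setminus\{a_0\}.
\end{array}
\]
Every state in $B$ is Pareto dominated. We construct a balanced $I$ for which every NHE has its outcome in $B$.

Under the reference point $a_0$, nobody may stay in $C_1\setminus\{a_0\}$, and stays elsewhere harm nobody. Since $L_m$ is at the top of player $m$'s ranking, Lemma~\ref{lem:security} gives the following.
\begin{itemize}
\item[$(*)$] Suppose that the state is in $L_m$ and nobody has yet stayed except at $a_0$. Then a stay leads to an outcome in $L_m$. If player $m$ is active, the outcome is in $L_m$.
\end{itemize}

\step{Step 2: The script.}
Call a move from $C_i$ to $C_{ij}$ a \emph{raise}, and a move from $C_{ij}$ to $C_j$ a \emph{drop}. Let $\alpha$ and $\beta$ be non-zero actions of $i$ and $j$. The \emph{transfer} $\alpha\to\beta$ is a round that starts at a state in $C_i$ where $i$ plays $\alpha$. Its order is
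\begin{equation}\label{eq:order}
j,\ 4,\dots,n,\ i,\ l.
\end{equation}
Player $j$ raises by playing $\beta$, the outsiders act as specified below, player $i$ drops, and player $l$ passes.

Consider two graphs whose vertices are non-zero actions. The first joins every such action of player~1 to every such action of player~2. The second joins every such action of player~3 to every such action of players 1 and 2. Replace each edge by $k$ arcs in each direction. Both digraphs are connected and have equal in- and out-degrees. So they have Euler circuits $E'$ and $E''$ starting at player~1's action in $a_0$. Let $M=\prod_{h\geq4}|A_h|$. The script performs the transfers of $E'$, in order, $M$ times over, and then those of $E''$ $M$ times over.

Read the outsiders' actions as the digits of a counter modulo $M$, with player~4 holding the lowest digit. In the first transfer of each run through a circuit, they advance the counter by one, each updating her digit in turn and passing if it does not change. In all other transfers they pass.

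A move made in advancing the counter determines the old reading, since all lower digits were at their maximum. These moves are made in $C_{12}$ for $E'$ and in $C_{13}$ for $E''$. So no outsider repeats a move. For each arc of a circuit, the raise is made once at each counter reading, and so is the drop. Therefore \emph{the script makes every raise and every drop exactly $k$ times}. It never contains $n$ consecutive passes, and it ends at $a_0$. Moreover, all of player~2's raises from $C_1$ are exhausted before $E''$ begins.

Call a node \emph{scripted} if all earlier choices follow the script. For this purpose, a stay at $a_0$ by the last player of a transfer counts as her scripted pass. Such a stay may end the game with outcome $a_0$; otherwise the script continues. Any other unscripted choice during the script is a \emph{departure}. During the script, $I$ follows \eqref{eq:order}. Steps 3 and 4 define $I$ after a departure and after the script. Wherever it is left unspecified, let the lowest-numbered player who has not acted in the current round be active. The statements about outcomes below hold in every NHE.

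\step{Step 3: A player who departs gets an outcome that she ranks below $B$.}
This is clear if the departure ends the game, since the outcome is then $a_0$. During the script, player $m$ is never active at a state in $L_m$. So by $(*)$ the claim also holds for stays in $L_1\cup L_2\cup L_3$. Apart from one case, the remaining departures are listed below, together with the player whom $I$ makes active next.
\begin{center}
\begin{tabular}{lcc}
Departure & Resulting state & Next player\\ \hline
$j$ passes, and $i\neq1$ & $C_i\subseteq L_i$ & $i$\\
$j$ makes a different move & $C_{ij}\subseteq L_l$ & $l$\\
an outsider or $i$ makes an unscripted pass or move & $C_{ij}\subseteq L_l$ & $l$\\
$l$ moves & $C_{jl}\subseteq L_i$ & $i$
\end{tabular}
\end{center}
In the first three rows the next player has not yet acted in the round, and in the last row a new round begins. So balance is respected. By $(*)$, the outcome lies in the next player's top set, which the departing player ranks below $B$.

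In the remaining case $i=1$, and $j$ passes in $C_1$ or stays at $a_0$. Let $I$ keep to the order \eqref{eq:order}, round after round, as long as the state is in $C_1$. During this time the reference point remains $a_0$. The state can leave $C_1$ in three ways.
\begin{itemize}
\item Player $j$ raises. Make $l$ active next. By $(*)$ the outcome is in $L_l$.
\item Player $l$ raises. Make $j$ open the next round. By $(*)$ the outcome is in $L_j$.
\item Player 1 moves to $B$. Then $l$ closes the round; make her open the next round too. She can move to $C_l\subseteq L_l$, because no state in $B$ was visited before. By $(*)$ the outcome is in $L_l$.
\end{itemize}
If the equilibrium continuation never leaves $C_1$, the outcome is $a_0$. It cannot leave in the second way. If $j=3$, this is because the departure occurs during $E''$, when player~2's raises from $C_1$ are exhausted. If $j=2$, player~1 would be active in $C_1$ just before player~3's raise. She could make an unused move to $B$ and obtain an outcome in $L_3$, which she prefers to $L_2$. So the outcome is in $L_l\cup\{a_0\}$, which $j$ ranks below $B$.

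\step{Step 4: The outcome is in $B$.}
After the script, let the next round have the order $2,3,\dots,n,1$, and let player~1 open the round after it. All raises are exhausted. So players $2,\dots,n$ can neither take the state out of $C_1$ nor change the reference point in this round, and $L_1\cup C_{123}$ can never be reached.

If player~1's turn comes, she can move to $B$ and then stay. The states she ranks above all of $B$ are out of reach, so by Lemma~\ref{lem:security} the outcome at her turn is in $B$. A pass by one of $2,\dots,n$ cannot end the game, because player~1's most recent choice was a move. Any choice of theirs that does end it gives $a_0$, which they rank below $B$. Working backwards through the round, the outcome is in $B$ at every non-terminal node at which the script has just been completed.

Now work backwards through the script. At a non-terminal scripted node, the scripted choice leads to another non-terminal scripted node, where the outcome is in $B$ by induction. Any other choice leads to such a node, or ends the game at $a_0$, or is a departure. By Step~3, the active player's best choice gives an outcome in $B$. This holds in particular at the root.\qed

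\subsection*{Proof of Theorem~\ref{thm:rotation}}

Players $1,2,3$, with indices read modulo 3, are \emph{movers}. The others are \emph{bystanders} and have one action each.

\step{Step 1: States.}
Let $q=243k+1$. An action of a mover consists of a \emph{letter} in $\{0,1,2,3\}$ and a \emph{label}. The label lies in $\{0,1,2\}$ if the letter is $0$, and in $\mathbb Z_q$ otherwise. The \emph{type} of a state is its word of three letters. The \emph{centre} is the set of states with at least two letters $0$. An \emph{entry} is a move into the centre from outside it. There are $3\cdot3\cdot(3q)^2$ states with exactly one letter $0$, and six entries from each. Hence all entries are exhausted once
\[
T=486kq^2=2M,\qquad\text{where } M=(q-1)q^2,
\]
entries have been made.

The \emph{colour} of a state with no letter $0$ is the sum of its labels modulo $q$, taken in $\{0,\dots,q-1\}$. Fix a listing of $\mathbb Z_q^2$ in which consecutive pairs differ in one coordinate. List the states of type $222$ as $P_1,\dots,P_{q^3}$ in order of colour. Within a colour, let the first two labels run through the fixed listing, forwards for even colours and backwards for odd ones. Then $P_{m+1}$ is reached from $P_m$ by at most one move of mover 1 or 2, followed by a move of mover~3. These \emph{connecting moves} are all distinct: those of movers 1 and 2 have distinct origins, and those of mover~3 have distinct destinations.

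Let $Q_m$ be the state of type $333$ with the labels of $P_m$. The \emph{keys} are
\[
(p_0,p_1,\dots,p_T)=(P_1,Q_1,P_2,Q_2,\dots,P_M,Q_M,P_{M+1}),
\]
and $a_0=p_0$. Let $a$ be a state of type $000$, and let $b$ be the state of type $111$ with the labels of $p_T$. For $d\in\{a,b\}$ and each mover $j$, choose a \emph{trap} $z_j^d$ that differs from $d$ only in $j$'s label. Put $Z_j=\{z_j^a,z_j^b\}$ and $Z=Z_1\cup Z_2\cup Z_3$. All states other than the keys, the traps, $a$ and $b$ are \emph{walls}. They form the set $W$.

\step{Step 2: Corridors.}
A \emph{corridor} $e$ consists of a mover $i$ and one of the three patterns
\[
(22,12,10,00,03,33),\qquad(22,20,00,01,31,33),\qquad(22,02,00,30,33).
\]
There are nine corridors. Let $D_e$ be the set of states in which $i$'s letter is not $0$ and the letters of $i+1$ and $i+2$, in this order, form a term of the pattern. Let $O_e$ consist of $D_e$ together with each trap $z_j^d$ for which a move by $j$ leads from $D_e$ to $d$.

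Only mover $i$ can move from $D_e$ to type $000$. A move from $D_e$ to type $111$ must be made by $i+2$ from the terms $12,10$ of the first pattern, or by $i+1$ from the terms $01,31$ of the second. So $O_e$ contains $z_i^a$ and at most one other trap, which has type $111$. It contains all the keys. It contains neither $a$, nor $b$, nor any wall of type $000$ or $111$. We need two further properties.
\begin{itemize}
\item[(C1)] If a move by $j$ leads from $O_e$ to $d\in\{a,b\}$ or to $z_j^d$, then $z_j^d\in O_e$ and $z_{j+1}^d\notin O_e$.
\item[(C2)] Every sequence of moves within $O_e$ between a state of type $222$ and a state of type $333$ contains an entry.
\end{itemize}
Property (C1) follows from the description just given. For (C2), note that in each pattern every term before $00$ differs in both letters from every term after $00$. The states with term $00$ lie in the centre, as does $z_i^a$. The trap of type $111$, if there is one, is adjacent only to states on one side of $00$.

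\step{Step 3: The itinerary.}
Assign to each colour $0,\dots,q-2$ a corridor, a letter $\alpha\in\{1,2,3\}$, and a pair of labels in $\{0,1,2\}^2$ for the movers $i+1$ and $i+2$ of that corridor. Use each of the $9\cdot3\cdot9=243$ combinations exactly $k$ times. Give each corridor a consecutive block of colours, and give colour $0$ a combination with $i=1$ and $\alpha=1$. For $t<T$, let $e(t)$ be the corridor assigned to the colour of $p_t$. We call $p_t$ a key \emph{of} that corridor.

For $m\leq M$, \emph{trip $m$} leads from $P_m$ to $Q_m$ and uses the combination assigned to their colour. Mover $i$ changes her letter to $\alpha$, unless $\alpha=2$. The other two movers then follow the pattern. Finally $i$ changes her letter to $3$, unless $\alpha=3$. Non-zero letters carry the labels of $P_m$, and letters $0$ carry the assigned labels. The \emph{itinerary} consists, for $m=1,\dots,M$ in turn, of trip $m$, its reverse, and the connecting moves from $P_m$ to $P_{m+1}$. It thus has $T$ legs, and the leg from $p_t$ to $p_{t+1}$ lies in $O_{e(t)}$.

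The itinerary respects the cap. A trip and its reverse together repeat no move. Their moves change the type, so they are not connecting moves. If a trip move has an endpoint with no letter $0$, the labels of that endpoint determine $m$. Any other trip move is an entry or the reverse of one. It determines $i$, $\alpha$ and the assigned labels. It also determines the pattern, because the six terms next to $00$ in the three patterns are distinct. This leaves $k$ possible colours. The move shows two labels of $P_m$, and the colour fixes the third. So it is made at most $k$ times.

The three moves from $p_T$ to $b$ that change the letters one at a time, keeping the labels, do not occur in the itinerary. They change the type, and their labels are those of $P_{M+1}$.

\step{Step 4: Bystanders and preferences.}
The rotation starts with mover~1, and each mover is followed by a group of bystanders. Each group contains four \emph{guards}, one for each of the sets $W,Z_1,Z_2,Z_3$. There are also eleven \emph{clerks}. Each corridor $e$ has its own clerk, who is placed in the group preceding some mover $j$ with $Z_j\cap O_e=\emptyset$. Two spare clerks are placed in the group preceding mover~1, that is, in the last group. This makes $3+12+11=26$ players. Any further players are extra guards of $W$.

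For $t<T$ define the \emph{signer} $h(t)$ as follows. If $p_t$ is the last key of its corridor, $h(t)$ is that corridor's clerk. Otherwise $h(t)$ is the first or second spare clerk, according to the parity of $t$. Thus $h(t)\neq h(t+1)$. The rankings are
\[
\begin{array}{ll}
\text{mover $i$:} & Z_i\succ a\succ b\succ p_T\succ W\succ Z\setminus Z_i\succ p_{T-1}\succ\dots\succ p_0,\\
\text{guard of $Y$:} & Y\succ (W\cup Z)\setminus Y\succ a\succ b\succ p_T\succ\dots\succ p_0,\\
\text{clerk preceding $j$:} & Z_j\succ a\succ b\succ (W\cup Z)\setminus Z_j\succ\text{keys},
\end{array}
\]
subject to three further rules.
\begin{itemize}
\item For $t<t'$, a clerk prefers $p_t$ to $p_{t'}$ exactly when she is one of $h(t),\dots,h(t'-1)$. This is a linear order: she ranks keys first by how few times she is a signer before them, and then by how late they are.
\item The clerk of corridor $e$ moves the walls and traps in $O_e$ down her ranking to just below the first key of $e$. The keys she ranks above them are then exactly the keys of $e$.
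\item Mover $j$ prefers $z_j^a$ to $z_j^b$, and everyone else prefers $z_j^b$ to $z_j^a$.
\end{itemize}
Complete the rankings to strict ones in any way.

By Lemma~\ref{lem:security}, a stay at a wall leads to an outcome in $W$, and a stay at a trap leads to that trap. A stay at $a$ or $b$ leads to $a$ or $b$, and a stay at $p_T$ leads to $p_T$, $b$ or $a$. Under a reference point $p_t$ with $t<T$, the NHP works as follows.
\begin{itemize}
\item[(H1)] A stay at an earlier key harms all three movers. A stay at $p_{t+1}$ harms only $h(t)$. A stay at any later key harms both $h(t)$ and $h(t+1)$. So the only permitted stay at a key other than $p_t$ is that of $h(t)$ at $p_{t+1}$.
\item[(H2)] A stay at a wall or trap outside $O_{e(t)}$ harms nobody. A stay at a wall or trap in $O_{e(t)}$ harms the clerk of $e(t)$, so nobody else may make it.
\end{itemize}

\step{Step 5: Leaving the corridors.}
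Call a node \emph{regular} if, at it and at each of its predecessors, the reference point is some $p_t$ with $t<T$ and the state is in the corresponding set $O_{e(t)}$. Before a regular node, nobody has stayed except at keys. By (H1) and (H2), there are four kinds of \emph{exit} from a regular node with reference point $p_t$ to a node that is not regular.

\emph{(E1) Mover $i$ moves to a wall or trap outside $O_{e(t)}$.} Let $Y\in\{W,Z_1,Z_2,Z_3\}$ contain this state. By (C1), $Y\neq Z_i$. A stay there by any bystander gives an outcome in $Y$. If the bystanders pass, a guard of $Y$ becomes active before the next mover. She may stay by (H2), and $Y$ is her top set. So the outcome is in $Y$.

\emph{(E2) Mover $i$ moves to $d\in\{a,b\}$.} If the following bystanders pass, mover $i+1$ can make the unused move to $z_{i+1}^d$. This trap lies outside $O_{e(t)}$ by (C1). The argument in (E1) gives her an outcome in her top set $Z_{i+1}$. All the intervening bystanders prefer $Z_{i+1}$ to $a$ and $b$, so they do pass. The outcome is in $Z_{i+1}$.

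\emph{(E3) The clerk of $e(t)$ stays at a wall or trap in $O_{e(t)}$.} The outcome is a wall or that trap. She ranks every wall below $b$, and that trap below $p_t$.

\emph{(E4) The signer $h(T-1)$ stays at $p_T$.} By (H1), the reference point has run through all the keys in order. Consecutive keys have types $222$ and $333$ in alternation. By (C2), $T$ entries have been made, so all entries are exhausted. Since $p_T$ is outside the centre and $a$ is inside it, $a$ cannot be reached. The outcome is $p_T$ or $b$.

Thus no exit gives the player who takes it anything better than $b$.

Moreover, an exit that leads to a trap is never taken in equilibrium. For (E3) this follows from Lemma~\ref{lem:security}. In (E1) and (E2), such an exit takes mover $i$ to a state of type $000$ or $111$. Varying her label in that state gives at least three states. At most two of them lie in $Z\cup\{a,b\}$, because distinct traps differ in at least two coordinates. So one of them is a wall. It lies in no $O_e$ and has never been visited, so she can move to it. By (E1) this gives an outcome in $W$, which she prefers to $Z\setminus Z_i$.

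The equilibrium play from a regular node either ends at a regular node or takes an exit. We conclude that \emph{the outcome at every regular node is a key, a wall, or $b$}.

\step{Step 6: The outcome is $b$.}
Consider the path from the root that follows the itinerary, with $h(t)$ staying at $p_{t+1}$ at the end of each leg. Everyone else passes while waiting for the next required choice. The game does not end along this path: the stays are at distinct states, and the awaited player has not passed since the last move or stay. All nodes of the path are regular except the last, which follows the stay at $p_T$. There the three moves to $b$ are unused. By Lemma~\ref{lem:route} and (E4), the outcome at that node is $b$.

Work backwards along the path, and suppose that continuing along it gives $b$. If a mover or a clerk is active, each of her choices is an exit or leads to a regular node. She ranks all keys and walls below $b$, so by Step~5 she cannot do better than $b$. If a guard is active, (H1) and (H2) show that her only possible alternative to passing is a stay at the current reference point $p_t$. This does not arise for $t=0$, because mover~1 leaves $p_0$ at the root and the first leg does not return there. For $t\geq1$, the most recent stay was made at $p_t$ by a clerk. The guard's stay would therefore end the game at $p_t$, which she ranks below $b$.

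Hence the outcome at the root is $b$. Every player strictly prefers $a$.\qed

\begin{thebibliography}{9}

\bibitem[Brams(1994)]{brams}
Brams, S.~J. (1994). \emph{Theory of Moves}. Cambridge University Press.

\bibitem[Brams and Ismail(2022)]{bramsismail}
Brams, S.~J. and M.~S. Ismail (2022). Every normal-form game has a Pareto-optimal nonmyopic equilibrium. \emph{Theory and Decision} 92, 349--362.

\bibitem[Flesch et~al.(2010)]{flesch}
Flesch, J., J.~Kuipers, A.~Mashiah-Yaakovi, G.~Schoenmakers, E.~Solan, and K.~Vrieze (2010). Perfect-information games with lower-semicontinuous payoffs. \emph{Mathematics of Operations Research} 35(4), 742--755.

\bibitem[Gomes and Jehiel(2005)]{gomesjehiel}
Gomes, A. and P.~Jehiel (2005). Dynamic processes of social and economic interactions: On the persistence of inefficiencies. \emph{Journal of Political Economy} 113(3), 626--667.

\bibitem[Hargreaves Heap and Ismail(2021)]{hhi}
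Hargreaves Heap, S. and M.~S. Ismail (2021). No-harm principle, rationality, and Pareto optimality in games. arXiv:2101.10723.

\bibitem[Hyndman and Ray(2007)]{hyndmanray}
Hyndman, K. and D.~Ray (2007). Coalition formation with binding agreements. \emph{Review of Economic Studies} 74(4), 1125--1147.

\bibitem[Mill(1859)]{mill}
Mill, J.~S. (1859). \emph{On Liberty}. London: John W. Parker and Son.

\bibitem[Okada(2000)]{okada}
Okada, A. (2000). The efficiency principle in non-cooperative coalitional bargaining. \emph{Japanese Economic Review} 51(1), 34--50.

\bibitem[Solan and Vieille(2003)]{solanvieille}
Solan, E. and N.~Vieille (2003). Deterministic multi-player Dynkin games. \emph{Journal of Mathematical Economics} 39, 911--929.

\end{thebibliography}

\end{document}
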